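# Complete Solution Space and Blocking of the Schwinger Effect in the Salpeter Equation with Polynomial Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solutions of the one-dimensional Salpeter equation with an arbitrary complex polynomial potential of degree $d\ge1$. For any definition of the square root that conserves the free velocity, the solutions obey an explicit differential equation of order $2d+2$. Conversely, every solution of that equation is an integral over a fast-decay cycle. For $d=1$ this proves the completeness left open in Shoji's Lefschetz thimble analysis. We then prove that the Schwinger effect is blocked for every polynomial potential: a solution either grows exponentially at the rate set by the mass, or splits into positive- and negative-energy solutions that do not mix. For a constant field $g$, blocking holds exactly when $m^2/g$ is not a negative real number.

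## I. Introduction

The spinless Salpeter equation [1] is the Schrödinger equation with relativistic kinetic energy. In one dimension its stationary form is

$$
\Big[\sqrt{-\partial^2+m^2}+V(x)\Big]f(x)=0, \tag{1.1}
$$

where the energy has been absorbed into $V$. Because the operator is non-local, no initial-value theorem tells us how many solutions there are.

This question matters for strong fields. In the Dirac and Klein–Gordon equations, a potential that varies by more than $2m$ connects waves of positive and negative energy. This is Klein tunneling [2,3], and its amplitude determines the Schwinger pair-production rate [4,5]. The Salpeter equation with the positive square root shows no such tunneling [6]. Linear and quadratic potentials have been treated in momentum space [7–9], where that sign is fixed from the outset.

Shoji [10] removed the restriction on the sign by integrating over cycles on the surface $T^2=p^2+m^2$. For $V=gx$ he found four solutions, of Airy $\mathrm{Ai}$ and $\mathrm{Bi}$ type and of both signs of the energy. He argued from the Lefschetz thimbles that tunneling is blocked, because a cycle that would produce it picks up a divergent contribution from a branch point. That analysis covers the linear potential, with parameters near the real axis. It explicitly leaves open whether cycle integrals give all solutions.

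We settle the completeness question and prove blocking for

$$
V(x)=v_dx^d+\dots+v_0,\qquad d\ge1,\quad v_d\neq0,
$$

with complex coefficients and complex $m\neq0$. There are three main results.

1. The solution space has dimension exactly $2d+2$ and is exhausted by cycle integrals (Theorem 1).
2. The solutions without divergent branch-point terms split into two sectors that do not mix (Theorem 2). For a constant field we find the exact set of complex parameters where this fails.
3. For real parameters and the conventional square root, boundedness need not be assumed. It follows from the equation (Theorem 3).

On the mathematical side, we use the period theorem of Bloch and Esnault [11], which builds on Malgrange's work [12]. Hien and Roucairol [13] used rapid-decay homology in a similar way to represent solutions of Gauss–Manin systems. Convolution operators on curves, which we need for complex potentials, were studied by McIntosh and Qian [14]. Our completeness theorem concerns Eq. (1.1). We do not prove the general Riemann–Hilbert correspondence for irregular $\mathcal E$-modules discussed in Ref. [10].

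Section II defines the square root. Section III constructs the general solution, and Section IV applies it to the Klein paradox and the Schwinger effect. Section V is a summary. The appendices contain the analytic parts of the proofs.

## II. Non-local differential operator

A function does not determine its image under the square root, since a plane wave can be assigned either sign [10]. We therefore specify only the algebraic properties of the operator.

A *realization* is a vector space $\mathcal M$ with operators $x,p,T$ satisfying

$$
[x,p]=i,\qquad [p,T]=0,\qquad T^2=Q:=p^2+m^2,\qquad [T,[x,T]]=0. \tag{2.1}
$$

It comes with a linear map $\rho$ from $\mathcal M$ to the distributions on an interval, or to the holomorphic functions on a domain, such that

$$
\rho(xF)=x\rho(F),\qquad \rho(pF)=-i\partial\rho(F).
$$

We call $f$ a *solution* of Eq. (1.1) if, in some realization, $f=\rho(F)$ with $[T+V(x)]F=0$.

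The last relation in (2.1) says that the free velocity $i[T,x]$ is conserved. It holds for the Fourier multiplier of either sign, for the power series in $\partial^2/m^2$, and for the contour prescription of Ref. [10]. The Dirac Hamiltonian $\sigma_3p+\sigma_1m$ satisfies the first three relations and violates the last. This relation is thus what distinguishes the two equations.

Put $C=[x,T]$. The Jacobi identity gives $[p,C]=0$, and $[x,T^2]=2ip$ gives $TC=ip$. Hence $T(T+ipC)=m^2$. So $T$ is invertible in every realization, and $[x,T]=ip/T$.

Let

$$
\Sigma^\times=\{(p,T)\in\mathbb C^2: T^2=Q,\ T\ne0\},
$$

and let $\mathcal R$ be its ring of regular functions, generated by $p$, $T$ and $T^{-1}$. We have shown that

$$
[x,a]=i\,\frac{da}{dp}\qquad(a\in\mathcal R). \tag{2.2}
$$

Every realization is therefore a module over the algebra $\mathcal A=\bigoplus_{k\ge0}\mathcal R x^k$ of differential operators on $\Sigma^\times$. The transpose $x^t=x$, $p^t=-p$, $T^t=T$ extends to an anti-automorphism of $\mathcal A$.

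## III. General solutions of the Salpeter equation

### A. A local equation

Define

$$
\Theta=-T^{-1}V(x),\qquad \mathcal L=Q^{d+1}(1-\Theta^2)=Q^{d+1}-Q^d\,TVT^{-1}V. \tag{3.1}
$$

The equations $(\pm T+V)F=0$ read $\Theta F=\pm F$. Either of them implies $\mathcal LF=0$.

The square root cancels from $\mathcal L$. Indeed, Eq. (2.2) gives

$$
V(x)T^{-1}=\sum_{k=0}^d\frac{i^k}{k!}\,\frac{d^kT^{-1}}{dp^k}\,V^{(k)}(x).
$$

The generating function of the Legendre polynomials $P_k$ gives

$$
\frac{T(p)}{T(p+s)}=\sum_{k\ge0} \frac{r_k(p)}{Q^k}\,s^k,\qquad r_k(p)=T^kP_k(-p/T).
$$

Here $r_k$ is a polynomial in $p$ of degree $k$, because $P_k$ has parity $k$. Consequently,

$$
\mathcal L=Q^{d+1}-\sum_{k=0}^d i^k\,Q^{d-k}\,r_k(p)\,V^{(k)}(x)V(x). \tag{3.2}
$$

With $p=-i\partial$, this is an ordinary differential operator with polynomial coefficients. Its leading term is $p^{2d+2}$, and all other terms have order at most $2d$. Its solutions are therefore entire and form a space $\mathrm{Sol}$ of dimension $2d+2$.

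For $V=gx$, the equation $\mathcal Lf=0$ is

$$
(m^2-\partial^2)(m^2-\partial^2-g^2x^2)f+g^2\partial(xf)=0. \tag{3.3}
$$

### B. Kernels and cycles

A *kernel* is a local solution on $\Sigma^\times$ of

$$
\big[T+V(i\partial_p)\big]\psi=0. \tag{3.4}
$$

A *fast-decay cycle* is a finite sum $c=\sum_j\gamma_j\otimes\psi_j$ of paths $\gamma_j$ with kernels $\psi_j$ continued along them, subject to two conditions:

- The germs of the kernels cancel at the finite endpoints, counted with orientation.
- Each infinite end is a ray, and its kernel decays faster than any power in a sector around that ray.

The characteristic roots of (3.4) at infinity solve $v_d\xi^d\simeq-T$. Thus all its exponential factors have degree $1+1/d$, and the decay along an infinite end is $O(e^{-c|p|^{1+1/d}})$. The cycle integral

$$
f_c(x)=\sum_j\int_{\gamma_j}\frac{dp}{2\pi}\,e^{ipx}\psi_j(p) \tag{3.5}
$$

is therefore entire.

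We use the following result of Bloch and Esnault [11], in the form given in Refs. [15,16].

> For an algebraic vector bundle with connection on a smooth affine complex curve, integration is a perfect pairing between the first de Rham cohomology and the first rapid-decay homology of the dual connection. Both spaces are finite-dimensional. The homology classes are represented by chains of flat sections with the two properties above, the infinite ends running into the punctures.

Apply this to $\mathcal M_V=\mathcal A/\mathcal A(T+V)$. It is a free $\mathcal R$-module with basis $1,x,\dots,x^{d-1}$ and connection $\nabla_{\partial_p}=-ix$. The flat sections of its dual are the maps $a\mapsto a\psi$, where $\psi$ is a kernel and $x$ acts as $i\partial_p$. The branch points $p=\pm im$ are regular singularities, so no cycle ends there.

Modulo $x\mathcal A$ we have $ax^k\equiv(-i\partial_p)^ka$ for $a\in\mathcal R$. The de Rham cohomology is thus

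$$
\mathcal M_V/x\mathcal M_V=\mathcal R/P\mathcal R,\qquad P=T+V(-i\partial_p). \tag{3.6}
$$

The period theorem says that every linear functional on $\mathcal R/P\mathcal R$ has the form $a\mapsto\sum_j\int_{\gamma_j}a\psi_j\,dp$ for some fast-decay cycle.

### C. Completeness

**Lemma 1.** *The classes of $1,p,\dots,p^{2d+1}$ are linearly independent in $\mathcal R/P\mathcal R$.*

*Proof.* Suppose that $Pa=q$ is a nonzero polynomial in $p$. Write $a=\alpha+T\beta$ with $\alpha,\beta\in\mathbb C[p,Q^{-1}]$, and put $W=V(-i\partial_p)$. The parts of $Pa=q$ that are even and odd in $T$ give

$$
W\alpha+Q\beta=q,\qquad \alpha=-T^{-1}W(T\beta). \tag{3.7}
$$

In particular $\beta\ne0$.

Let $\operatorname{ord}$ denote the order in $p\mp im$ at either branch point. The order of $T\beta$ is a half-integer, so $W$ lowers it by exactly $d$. Hence $\operatorname{ord}\alpha=\operatorname{ord}\beta-d$.

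If this were negative, $W\alpha$ would have a pole of order $2d-\operatorname{ord}\beta$. The term $Q\beta$ is less singular, so $q$ would have a pole. Therefore $\operatorname{ord}\beta\ge d$ at both branch points, and $\beta$ is a polynomial divisible by $Q^d$.

At infinity, Eq. (3.7) gives $\deg W\alpha\le\deg\alpha\le\deg\beta$. Hence $\deg q=\deg\beta+2\ge2d+2$. ∎

**Theorem 1.** *Let $m\neq0$, and let $V$ be a complex polynomial of degree $d\ge1$. The following are equivalent:*

*(a) $f$ solves Eq. (1.1) in some realization;*

*(b) $\mathcal Lf=0$;*

*(c) $f=f_c$ for some fast-decay cycle $c$.*

*The solution space therefore has dimension exactly $2d+2$.*

*Proof.* (a)⇒(b). The operator $\mathcal L$ is a polynomial in $x$ and $p$, so $\mathcal L\rho(F)=\rho(\mathcal LF)=0$.

(c)⇒(a). For $a\in\mathcal A$, define $\rho(a)$ by replacing $\psi_j$ with $a\psi_j$ in Eq. (3.5). This map vanishes on $\mathcal A(T+V)$, and it intertwines $p$ with $-i\partial$. It also intertwines $x$, because integration by parts on a cycle leaves no boundary terms. Thus $\mathcal M_V$ is a realization in which $f_c=\rho(1)$.

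(b)⇒(c). By Lemma 1 and the period theorem, there is a cycle $c$ with

$$
\sum_j\int_{\gamma_j}\frac{dp}{2\pi}(ip)^k\psi_j=f^{(k)}(0),\qquad 0\le k\le2d+1 .
$$

The implications already proved give $\mathcal Lf_c=0$. Since $f_c$ and $f$ have the same Cauchy data, they are equal. ∎

For $V=gx$ the kernel is a multiple of $\exp(ig^{-1}\int T\,dp)$, and every cycle reduces to the four cycles of Ref. [10]. The four relativistic Airy functions found there are therefore a basis of all solutions.

### D. Saddle and branch-point solutions

Put $\Phi(x)=\int_0^xV$. Let $\nu=m^2/(2v_1)$ if $d=1$, and $\nu=0$ if $d\geq2$. Appendix A constructs the formal solutions

$$
\begin{aligned}
s_\pm&=e^{\pm i\Phi}x^{\mp i\nu}\big(1+O(1/x)\big),\\
b_{\pm,j}&=e^{\pm mx}x^{-d-\frac32-j}\big(1+O(1/x)\big),\qquad 0\le j<d,
\end{aligned}\tag{3.8}
$$

where each bracket is a power series in $1/x$.

These $2d+2$ expressions form a formal fundamental system. By the asymptotic existence theorem [17], a sufficiently narrow sector around any direction carries a basis of $\mathrm{Sol}$ with these expansions. The expansions may be differentiated term by term. We use the same symbols for such a basis, and read powers of $x$ as powers of $-x$ near the negative axis.

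The dimension is thus made up of two saddle terms and $d$ terms from each branch point. For $d=1$, the power $x^{-5/2}$ agrees with Ref. [10]. The decaying term with $j=0$ behaves as $e^{-m|x|}|x|^{-3/2}/V$, the known tail of the ground state in a confining potential [18].

## IV. Klein paradox and Schwinger effect

### A. Admissible solutions

A rotation $x\to e^{i\theta}x$ multiplies $m$ by $e^{i\theta}$ and $v_d$ by $e^{i(d+1)\theta}$. There are $d+1$ lines through the origin on which $v_dx^{d+1}$ is real, and $mx$ is imaginary on at most one of them. Take any of the remaining lines as the real axis. Since the sign of $m$ is immaterial, we then have

$$
v_d\in\mathbb R\setminus\{0\},\qquad \operatorname{Re}m>0. \tag{4.1}
$$

Every choice of complex parameters can be brought to this form. The other coefficients of $V$ remain arbitrary complex numbers.

Growth should be measured along a curve on which the saddle terms oscillate. The function $[(d+1)\Phi/v_d]^{1/(d+1)}=x+c+O(1/x)$ is univalent near infinity. The preimage of the far real axis consists of two arcs with a common horizontal asymptote, on which $\Phi$ is real. Join them to form a smooth graph $\Gamma$ over the real axis, with slope at most $1/2$. For real $V$ we take $\Gamma=\mathbb R$.

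Denote the ends of $\Gamma$ by $e=L,R$, and the sign of $v_dx^d$ at each end by

$$
\sigma_R=\operatorname{sgn}v_d,\qquad \sigma_L=(-1)^d\sigma_R .
$$

Waves at an end with $\sigma_e=-1$ are particles, and waves at an end with $\sigma_e=+1$ are antiparticles.

We call a solution *admissible* if it is polynomially bounded on $\Gamma$, and write $\mathcal B$ for the space of such solutions. By Eq. (3.8), admissibility means that no growing branch-point term occurs at either end. This is the condition imposed in Ref. [10]. An admissible solution has the form

$$
f=a^e_+(f)\,s_++a^e_-(f)\,s_-+O(e^{-c|x|}) \tag{4.2}
$$

at each end, which defines its amplitudes $a^e(f)\in\mathbb C^2$. Let $\mathcal B_0$ be the subspace with zero amplitudes. Its elements decay exponentially at both ends.

Admissible solutions need not be tempered on the real axis. For $V=x^2+i$, for example, one saddle term at each end grows exponentially there. We therefore construct the square root directly on $\Gamma$.

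### B. Separation of the two sheets

Let $\mathcal F$ be the space of smooth functions on $\Gamma$ whose derivatives are all polynomially bounded. Define

$$
(Gu)(x)=\frac1\pi\int_\Gamma K_0\big(m\langle x-y\rangle\big)\,u(y)\,dy, \tag{4.3}
$$

where $K_0$ is the modified Bessel function and $\langle z\rangle$ is whichever of $\pm z$ has positive real part.

Say that $u\in\mathcal F$ has *wave form* if $u=u_++u_-+O(e^{-c|x|})$ at each end. Here $u_\pm$ must be holomorphic in a narrow sector, and asymptotic there to $e^{\pm i\Phi}x^{\mp i\nu}$ times a Laurent series in $1/x$. The two series are determined by $u$. Indeed, averaging over a period of $\Phi$ shows that terms with different frequencies cannot cancel.

**Lemma 2.** *(a) The operator $G$ preserves $\mathcal F$, and the relations (2.1) hold on $\mathcal F$ with $T=QG$ and $T^{-1}=G$.*

*(b) If $u$ has wave form, so does $Gu$. At the end $e$, the leading term of each series is divided by $\sigma_eV$. In particular, $G$ preserves exponential decay.*

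The proof is in Appendix B. We also need the following two facts, proved in Appendix C. Put $\omega(a,\tilde a)=a_+\tilde a_--a_-\tilde a_+$.

**Lemma 3.** *We have $\dim\mathcal B/\mathcal B_0=2$. Moreover, for all $f,\tilde f\in\mathcal B$,*

$$
\sigma_L\,\omega\big(a^L(f),a^L(\tilde f)\big)=\sigma_R\,\omega\big(a^R(f),a^R(\tilde f)\big). \tag{4.4}
$$

Define the two energy sectors by

$$
\mathcal B_\pm=\{f\in\mathcal F:(\pm T+V)f=0\}.
$$

For real $V$, their elements are Fourier integrals along the real axis of the positive and the negative sheet, respectively.

**Theorem 2.** *Assume (4.1).*

*(i) A solution that is not admissible satisfies $|f(x)|\ge c\,e^{(\operatorname{Re}m)|x|}|x|^{-2d-1/2}$, with $c>0$, far along at least one end of $\Gamma$.*

*(ii) $\mathcal B=\mathcal B_+\oplus\mathcal B_-$. Solutions in $\mathcal B_+$ have no antiparticle waves, and solutions in $\mathcal B_-$ have no particle waves.*

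*(iii) For odd $d$, each sector is one-dimensional modulo decaying solutions. For even $d$, one sector contains only decaying solutions, and the other is two-dimensional modulo decaying solutions.*

*(iv) Let $V$ and $m$ be real. For odd $d$, every admissible solution has $|a^e_+|=|a^e_-|$ at both ends, so reflection is total. For even $d$, the two-dimensional sector has a unitary scattering matrix.*

*Proof.* Part (i) follows from Eq. (3.8), since the slowest growing branch-point term has $j=d-1$.

For (ii), note that admissible solutions lie in $\mathcal F$. Conversely, a solution of $\mathcal Lf=0$ along $\Gamma$ extends to an entire solution. Hence $\mathcal B$ is the kernel of $\mathcal L$ in $\mathcal F$.

By Lemma 2(a), $Q$ is invertible on $\mathcal F$. Equation (3.1) then gives $\mathcal B=\ker(1-\Theta^2)$, where $\Theta=-GV$. Thus $\Theta$ is an involution of $\mathcal B$, and its eigenspaces are $\mathcal B_\pm$.

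Applying Lemma 2(b) to $Vf$ gives

$$
a^e(\Theta f)=-\sigma_e\,a^e(f). \tag{4.5}
$$

If $\Theta f=\pm f$, the amplitudes therefore vanish at every end with $\sigma_e=\pm1$. This proves (ii).

For (iii), Lemma 3 shows that the amplitude spaces of the two sectors have dimensions adding up to two. If $d$ is even, then $\sigma_L=\sigma_R$, and one of these spaces is zero by (ii).

If $d$ is odd, each sector has amplitudes at only one end. Equation (4.4) forces $\omega$ to vanish on those amplitudes, so each space has dimension at most one. Both therefore have dimension one.

For (iv), complex conjugation preserves each sector and gives $a^e_\pm(\bar f)=\overline{a^e_\mp(f)}$. Equation (4.4) with $\tilde f=\bar f$ becomes

$$
\sigma_L\big(|a^L_+|^2-|a^L_-|^2\big)=\sigma_R\big(|a^R_+|^2-|a^R_-|^2\big).
$$

For odd $d$, apply this to each sector separately. For even $d$, it says that the incoming and outgoing amplitudes have equal norms. ∎

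In the derivation of the Schwinger effect from scattering states [5,10], the Bogoliubov coefficient $\beta$ is the matrix element connecting particle and antiparticle waves. By Theorem 2 it vanishes exactly, at every energy and for every real polynomial potential of odd degree. For even degree, the theorem says that bound states of one sheet cannot leak into the continuum of the other.

The power in (i) is optimal whenever $\mathcal B_0=0$. In that case $\dim(\mathrm{Sol}/\mathcal B)=2d$, so the $2d$ coefficients of the growing terms can be prescribed freely.

### C. Constant electric field

For $V=gx$, we can find exactly where blocking ends. We work on the line $gx^2\ge0$, which continues the physical real axis to complex $g$. Following Ref. [10], we ask whether an admissible solution can consist of a single wave at one end, such as a purely outgoing wave.

**Corollary.** *Let $m,g\in\mathbb C\setminus\{0\}$. An admissible solution with exactly one nonzero amplitude at some end exists if and only if $m^2/g$ is a negative real number. For all other parameters, $\mathcal B$ is spanned by the two relativistic $\mathrm{Ai}$ functions.*

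*Proof.* Rotate so that $g>0$, which leaves $m^2/g$ unchanged. If $m^2/g<0$, then $m$ is imaginary and all terms in Eq. (3.8) are polynomially bounded. In particular, the single waves $s_\pm$ of either end are admissible.

Otherwise we may take $\operatorname{Re}m>0$. The Fourier transform of $f\in\mathcal B_\pm$ solves a first-order equation, and is a multiple of $e^{\pm iS(p)}$, where

$$
S(p)=\frac1g\int_0^p\sqrt{q^2+m^2}\,dq=\frac{p|p|}{2g}+\nu\operatorname{sgn}(p)\ln|p|+O(1).
$$

These are the kernels of the two $\mathrm{Ai}$ functions, and both occur by Theorem 2(iii). Their moduli behave as powers of $|p|$ at both ends of the $p$ axis.

Suppose that a nonzero $f\in\mathcal B_\pm$ had a vanishing amplitude at its oscillating end. Then $f$ would be a Schwartz function plus at most one wave $e^{\pm igx^2/2}$, cut off smoothly to a half-line. By non-stationary phase, its Fourier transform would decay rapidly at one end of the $p$ axis. This is a contradiction. The two sectors oscillate at opposite ends, so the claim follows for all of $\mathcal B$. ∎

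### D. The conventional square root

Let $V$ be real and $m>0$. The positive square root has the integral representation [19]

$$
T_0u(x)=mu(x)+\int_0^\infty\big[2u(x)-u(x+t)-u(x-t)\big]n(t)\,dt,\qquad n(t)=\frac{mK_1(mt)}{\pi t}. \tag{4.6}
$$

For a nonzero, nonnegative $\phi\in C_c^\infty$, the function $|T_0\phi|$ is comparable at large $|x|$ to

$$
w(x)=e^{-m|x|}(1+|x|)^{-3/2}.
$$

Thus $\int|f|w<\infty$ is the weakest condition under which the weak form of the equation converges absolutely.

All $2d+2$ solutions satisfy this condition, including the growing ones. One might therefore expect the $\mathrm{Bi}$-type functions to solve the conventional equation as well. They do not.

**Theorem 3.** *Suppose that $\int|f|w<\infty$ and that $\int f\,(T_0+V)\phi=0$ for all $\phi\in C_c^\infty(\mathbb R)$. Then $f\in\mathcal B_+$. In particular, $f$ is bounded.*

The proof is in Appendix D.

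## V. Summary

We have characterized the Salpeter square root by four algebraic relations, the last of which is conservation of the free velocity. For a polynomial potential of degree $d$, these relations reduce the non-local equation to the differential equation (3.2). Its $2d+2$ solutions are exactly the integrals over fast-decay cycles. The case $d=1$ answers the completeness question of Ref. [10].

On the solutions without divergent branch-point terms, the operator $\Theta$ is an involution that separates particle waves from antiparticle waves. This proves the blocking of the Schwinger effect for all polynomial potentials, including complex ones that lie outside ordinary Fourier analysis. In a constant field, the only exception is the ray $m^2/g<0$.

## Appendix A: Formal solutions

**Saddle terms.** Consider the space of formal expressions $e^{\pm i\Phi}x^{\mp i\nu}\mathbb C((1/x))$. The operator $p$ acts on it as $\pm V$ to leading order and is invertible. Hence the binomial series

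$$
T=p\,(1+m^2/p^2)^{1/2}=p+\frac{m^2}{2p}+\cdots
$$

converges formally and satisfies (2.1).

With our choice of $\nu$,

$$
(T\mp V)\,e^{\pm i\Phi}x^{\mp i\nu-k}=e^{\pm i\Phi}x^{\mp i\nu}\big(ik\,x^{-k-1}+O(x^{-k-2})\big).
$$

Starting from $k=0$, we can therefore solve $(T\mp V)s_\pm=0$ recursively. Equation (3.1) gives $\mathcal Ls_\pm=0$.

**Branch-point terms.** Let $p_0=\mp im$ and $\zeta=p-p_0$. We solve Eq. (3.4) by a series in $\zeta^{1/2}$ beginning with $\zeta^j$, where $0\le j<d$.

In the recursion, the coefficient of $\zeta^\alpha$ is multiplied by $\alpha(\alpha-1)\cdots(\alpha-d+1)$. This vanishes only for $\alpha=0,\dots,d-1$, where the corresponding equations are trivially satisfied. Since $T$ begins with a nonzero multiple of $\zeta^{1/2}$, the first half-integer power in the solution is $\zeta^{j+d+1/2}$. Its coefficient is nonzero.

This series is annihilated by $\mathcal L$, with $x$ acting as $i\partial_p$. So is its half-integer part, because $\mathcal L$ has polynomial coefficients. For half-integer $\alpha$, the formal Laplace map

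$$
\zeta^\alpha\longmapsto\alpha!\;e^{ip_0x}(-ix)^{-\alpha-1}
$$

intertwines $p$ with $-i\partial$ and $i\partial_p$ with $x$. Here $\alpha!$ is defined by the gamma function. The image of the half-integer part is a nonzero multiple of $b_{\pm,j}$.

## Appendix B: The square root on the curve $\Gamma$

**Proof of Lemma 2(a).** Let $Z$ be the space of entire functions that decay faster than any power in every horizontal strip. Their Fourier transforms are the smooth functions all of whose derivatives decay faster than every exponential.

Since $\operatorname{Re}m>0$, the function $\sqrt{p^2+m^2}$ has a smooth branch on $\mathbb R$ with positive real part. This multiplier and its inverse preserve $Z$, so $Z$ is an $\mathcal A$-module. By transposition, so is its algebraic dual $Z^*$.

On $Z$, the operator $T^{-1}$ is convolution with $K_0(m|t|)/\pi$. For $x\in\Gamma$, deform the two horizontal half-lines from $x$ onto the two halves of $\Gamma$. The argument of $K_0$ avoids the negative axis throughout. Hence $T^{-1}\phi=G\phi$ on $\Gamma$ for every $\phi\in Z$.

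A continuous, polynomially bounded function $u$ on $\Gamma$ defines the functional $\phi\mapsto\int_\Gamma u\phi$. This determines $u$. Indeed, the slope bound makes the Gaussians

$$
\phi_{N,a}(x)=\sqrt{N/\pi}\,e^{-N(x-a)^2},\qquad a\in\Gamma,
$$

an approximate identity on $\Gamma$ as $N\to\infty$.

The kernel of $G$ is symmetric, logarithmic on the diagonal, and exponentially decaying. Thus $Gu$ is continuous and polynomially bounded. By Fubini's theorem it represents $T^{-1}u$ in $Z^*$.

For $u\in\mathcal F$, it follows that $(Gu)'=Gu'$ in $Z^*$. Subtracting from $Gu$ a primitive of $Gu'$ leaves a function that annihilates all derivatives of elements of $Z$. Each $\phi_{N,a}-\phi_{N,b}$ is such a derivative, so this function is constant. Hence $(Gu)'=Gu'$ pointwise, and by induction $Gu\in\mathcal F$.

Thus $\mathcal F\subset Z^*$ is stable under $x$, $p$, $G$ and $T=QG$. It inherits the relations (2.1). ∎

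**Proof of Lemma 2(b).** Consider the right end with $\sigma_R=1$, and fix a point $x_0$ far along it. The part of $\Gamma$ to the left of $x_0$ contributes $O(e^{-c|x|})$ to $Gu(x)$. So does the exponentially small remainder in $u$.

For $y\in\Gamma$ beyond $x_0$ and $0\le\tau\le1$,

$$
\big|e^{i\Phi(y+i\tau)}\big|\le e^{-c\tau|y|^d}.
$$

In the integral of $u_+$, push the arcs on both sides of $x$ up to $\Gamma+i$. The shifted arcs and the vertical segment at $x_0$ contribute $O(e^{-c'|x|})$. What remains is the segment from $x$ to $x+i$, traversed once in each direction:

$$
\frac i\pi\int_0^1\big[K_0(im\tau)-K_0(-im\tau)\big]u_+(x+i\tau)\,d\tau=\int_0^1J_0(m\tau)\,u_+(x+i\tau)\,d\tau. \tag{B1}
$$

The right side is holomorphic in $x$ in a narrow sector, where $\operatorname{Re}V\ge c|x|^d$. Integrate it by parts repeatedly, using

$$
e^{i\Phi(x+i\tau)}=-\frac{1}{V(x+i\tau)}\,\partial_\tau e^{i\Phi(x+i\tau)}.
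$$

Each step gains a factor $O(|x|^{-d})$, and the boundary terms at $\tau=1$ are exponentially small relative to $e^{i\Phi(x)}$. This gives a complete expansion, with leading term $u_+/V$.

At either end and for either sign of $\sigma_e$, the same argument applies to $u_\pm$ with displacement $\pm i\sigma_e\tau$. It yields $\int_0^1J_0(m\tau)u_\pm(x\pm i\sigma_e\tau)\,d\tau$, whose leading term is $u_\pm/(\sigma_eV)$. ∎

## Appendix C: Counting and current conservation

This appendix proves Lemma 3. Write $\mathcal L=\sum_kc_k(x)p^k$. By Eq. (3.2),

$$
c_{2d+2}=1,\qquad c_{2d+1}=0,\qquad c_{2d}=-V^2+\text{const},
$$

and the remaining coefficients have degree at most $2d$.

For $\mathcal Lf=0$ and $\mathcal L^th=0$, the Lagrange concomitant

$$
\mathcal J(f,h)=\sum_k\sum_{j=0}^{k-1}\big(p^{k-1-j}f\big)\,\big((-p)^j(c_kh)\big) \tag{C1}
$$

is independent of $x$ and is a perfect pairing. Its matrix in terms of Cauchy data is polynomial in $x$, with constant nonzero determinant.

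Put $N=T-VT^{-1}V$. Then

$$
\mathcal L=T^{2d+1}N,\qquad \mathcal L^t=NT^{2d+1}. \tag{C2}
$$

Hence $G^{2d+1}$ maps the kernel of $\mathcal L$ in $\mathcal F$ bijectively onto that of $\mathcal L^t$. By Lemma 2, it restricts to a bijection between the solutions that decay exponentially together with their derivatives.

**Dimension.** At either end, the Wronskian matrix of the basis (3.8) is $\widehat W\operatorname{diag}(e^{q_j})$. Here $q_j\in\{\pm i\Phi,\pm mx\}$, and $\widehat W$ is polynomially bounded.

Since $c_{2d+1}=0$ and $\sum_jq_j=0$, the determinant of $\widehat W$ is constant. So $\widehat W^{-1}$ is also polynomially bounded. The dual basis of solutions of $\mathcal L^t$ therefore has size $O(|x|^M|e^{-q_j}|)$ for some $M$, and similar bounds hold for its derivatives.

Let $\mathcal B^e$ be the space of solutions that are polynomially bounded at the end $e$. It has codimension $d$. Its annihilator is spanned by the duals of the growing terms, and these decay exponentially at $e$. Conversely, an adjoint solution that decays exponentially at $e$ annihilates $\mathcal B^e$, because $\mathcal J$ is constant and tends to zero there.

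The two annihilators thus intersect in the space of decaying adjoint solutions, which has dimension $\dim\mathcal B_0$ by Eq. (C2). Since $\mathcal B=\mathcal B^L\cap\mathcal B^R$,

$$
\dim\mathcal B=(2d+2)-(2d-\dim\mathcal B_0)=2+\dim\mathcal B_0 .
$$

**Current.** For $f,\tilde f\in\mathcal B$, put $h=G^{2d+1}\tilde f$. By Lemma 2, $h$ and its derivatives have wave form. The leading terms of $h$ at the end $e$ are $a^e_\pm(\tilde f)\,s_\pm/(\sigma_eV)^{2d+1}$.

Insert these into Eq. (C1). The terms proportional to $e^{\pm2i\Phi}$ must vanish to all orders, because $\mathcal J$ is constant. The product of the $\pm$ wave of $f$ with the $\mp$ wave of $h$ carries the leading factor

$$
\sum_kk\,c_k(\pm V)^{k-1}=2(\pm V)^{2d+1}\big(1+o(1)\big).
$$

Letting $x$ tend to the end $e$ gives

$$
\mathcal J(f,h)=2\sigma_e\,\omega\big(a^e(f),a^e(\tilde f)\big).
$$

The left side does not depend on $e$, which proves Eq. (4.4). ∎

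## Appendix D: Proof of Theorem 3

We first show that $\mathcal Lf=0$. The Schwartz space with $T=T_0$ satisfies (2.1). For $\phi\in C_c^\infty$, Eq. (C2) gives

$$
\mathcal L^t\phi=(T_0+V)\eta,\qquad \eta=T_0Q^d\phi-T_0^{-1}VT_0Q^d\phi .
$$

The operator in the last term is the transpose of $Q^dTVT^{-1}$. It is a differential operator by Section III A, so that term has compact support.

For $t>0$, the Bessel recurrences give

$$
(m^2-\partial_t^2)\big[t^{-k}K_k(mt)\big]=-(2k+1)\,m\,t^{-k-1}K_{k+1}(mt).
$$

Away from the support of $\phi$, the first term of $\eta$ is thus the convolution of $\phi$ with a multiple of $|t|^{-d-1}K_{d+1}(m|t|)$. Hence $\eta$ and each of its derivatives are $O\big(w(x)(1+|x|)^{-d}\big)$.

Let $\eta_\ell=\chi(x/\ell)\eta$, where $\chi$ is a smooth cutoff equal to one near the origin. Equation (4.6) and the inequality $w*w\le Cw$ give

$$
|(T_0+V)\eta_\ell|\le Cw
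$$

uniformly for $\ell\ge1$. These functions converge pointwise to $\mathcal L^t\phi$. Dominated convergence yields $\int f\mathcal L^t\phi=0$, so $f\in\mathrm{Sol}$.

By Eq. (3.8), $f$ and $f''$ are $O\big(e^{m|x|}(1+|x|)^{-5/2}\big)$. The integral (4.6) therefore converges absolutely for $u=f$, locally uniformly in $x$. Fubini's theorem gives $T_0f=-Vf$ pointwise.

Suppose that $f$ has a growing term at the right end. Then $f\sim c\,e^{mx}x^{-\lambda}$ with $c\ne0$ and $\lambda\ge5/2$, and $f''=O(e^{mx}x^{-\lambda})$. We estimate Eq. (4.6) for large $x$, using $n(t)\le Cw(t)$ for $t\ge1$.

- The range $t\le1$, and the terms proportional to $f(x)$, contribute $O(e^{mx}x^{-\lambda})$.
- For $t>1$, the term $f(x+t)$ contributes at most $Ce^{mx}x^{-\lambda}\int_1^\infty t^{-3/2}dt$.
- For $1<t<x$, the term $f(x-t)$ contributes at most $Ce^{mx}\int_1^xe^{-2mt}(1+x-t)^{-\lambda}dt=O(e^{mx}x^{-\lambda})$.
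- For $t>x$, the term $f(x-t)$ contributes $O(e^{-mx})$.

Thus $T_0f=O(|f|)$ as $x\to+\infty$. This contradicts $T_0f=-Vf$, because $|V|\to\infty$. The same argument applies at the left end.

So $f$ is admissible and solves $(T_0+V)f=0$, which means that $f\in\mathcal B_+$. It is bounded by Eq. (4.2), since $\nu$ is real. ∎
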